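# A STABLE SPLITTING PROPERTY FOR SUBALGEBRAS OF TENSOR PRODUCTS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that a von Neumann subalgebra of $M\bar\otimes N$ splits, after conjugation by a unitary, as soon as it nearly contains the factor $M$ with a constant less than $1$ (less than $1/\sqrt2$ if $M$ is a nonseparable type I factor). The threshold $1$ is optimal, and the distance from the unitary to the identity is bounded linearly by the constant.

## 1. Introduction

A von Neumann subalgebra $S$ of $M\bar\otimes N$ *splits* if it has the form $M\bar\otimes N_0$. (Subalgebras always share the unit.) Ge [G] proved that $S$ splits when it contains $M=M\otimes1$, provided $M$ is a finite factor and $N$ is finite. Ge and Kadison [G-K] removed both finiteness assumptions. Strătilă and Zsidó [S-Z] treated algebras with center, and Zacharias [Za] and Zsidó [Zs] gave C\*-versions. The question of Popa that motivated [G] has recently been settled for separable $\mathrm{II}_1$ factors by Cui and Ma [Cu-M].

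These splitting theorems need the exact inclusion $M\subseteq S$, since they average elements of $S$ with coefficients from $M$. We show that much less suffices. Put

$$\gamma(M,S)=\sup\{\operatorname{dist}(x\otimes1,S):x\in M,\ \|x\|\le1\},$$

with distances in the operator norm. This number is always at most $1$.

**Theorem A.** *Let $M$ be a factor, $N$ a von Neumann algebra, and $S$ a von Neumann subalgebra of $M\bar\otimes N$ with $\gamma=\gamma(M,S)<1$. If $M\cong B(\ell^2(I))$ with $I$ uncountable, assume that $\gamma<1/\sqrt2$. Then there are a von Neumann subalgebra $N_0$ of $N$ and a unitary $u\in M\bar\otimes N$ such that*

$$S=u(M\bar\otimes N_0)u^*,\qquad \|u-1\|\le2\sqrt2\,\gamma .$$

The case $\gamma=0$ is the theorem of Ge and Kadison. The threshold $1$ cannot be improved, as $S=\mathbb C1$ shows. Nor can the linear rate, since $\gamma\le2\|u-1\|$ for any such $u$. We do not know whether the smaller threshold for nonseparable type I factors is needed.

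Already for $N=\mathbb C^2$, the theorem contains the result of Kadison and Ringrose [K-R], for factors, that an automorphism $\alpha$ with $\|\alpha-\mathrm{id}\|<2$ is inner. Indeed, the graph of $\alpha$ has $\gamma\le\|\alpha-\mathrm{id}\|/2$.

For injective $M$ and $\gamma<1/100$, the conclusion, with a larger constant, follows from [G-K] and Christensen's embedding theorem [C, Theorem 4.3]. For general algebras there are results under two-sided closeness: see [CCSSWW2] for tensor factorizations and [O1] for the strong Kadison–Kastler conjecture. Our hypothesis is one-sided, and one-sided near inclusions are not in general implemented by small unitaries [O2]. None of the results mentioned so far is used below.

## 2. Methods and preliminary results

We work with the commutant of $S$ and use slice maps, as in [G], but inside an injective envelope. We write "ucp" for unital completely positive. General von Neumann algebra theory is taken from [T]. The following facts will be needed.

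(i) The injective envelope $I(A)$ of a unital C\*-algebra $A\subseteq B(L)$ is the range of a ucp idempotent $\Psi_0$ on $B(L)$ fixing $A$, with product $\Psi_0(ab)$. A ucp map on $I(A)$ that is completely isometric on $A$ is completely isometric [Ha1]. For a projection $e\in A$, we have $eI(A)e=I(eAe)$ [Ha2, §6].

(ii) Arveson's distance formula: $\operatorname{dist}(x,A')=\frac12\|\mathrm{ad}(x)|_A\|_{cb}$ (see [CCSSWW1, §2]).

(iii) If $\rho$ is a pure state of $A$, $y_1,\dots,y_r\in\ker\rho$ and $\varepsilon>0$, there is $0\le h\le1$ with $\rho(h)=1$ and $\|hy_ih\|<\varepsilon$ [A-A-P]. In a von Neumann algebra, $h$ may be taken to be a projection.

(iv) A ucp map $\Psi$ between von Neumann algebras, normal or not, has a ucp extension $\Psi\otimes\mathrm{id}$ to their tensor products with $B(K)$, acting entrywise. This construction preserves point-weak\* limits. A completely positive map $\Theta$ from a von Neumann algebra $T$ to $B(K)$ extends normally to $T^{**}$. Its normal and singular parts are $\Theta^{\rm nor}(t)=\Theta(zt)$ and $\Theta^{\rm sin}(t)=\Theta((1-z)t)$, for a fixed central projection $z\in T^{**}$.

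(v) Let $\kappa$ be an infinite cardinal. Call a von Neumann algebra *$\kappa$-infinite* if it contains a unital normal copy of $B(\ell^2(\kappa))$. Call it *$\kappa$-small* if it is a direct sum of algebras having at most $\kappa$ nonzero projections in any orthogonal family. Smallness passes to subalgebras and tensor products, and holds for the commutant of a representation generated by $\kappa$ vectors. Comparison theory (see [Sh]) gives the following.

- Every algebra is the direct sum of a $\kappa$-small one and a $\kappa$-infinite one.
- An algebra with a $\kappa$-infinite corner of central support $1$ is $\kappa$-infinite.
- Two normal representations with the same kernel, whose commutants are both $\kappa$-small and $\kappa$-infinite, are unitarily equivalent.

**Definition B.** Let $0<c\le1$. A completely positive map $\Theta$ on a unital C\*-algebra $A$ is *$c$-invertible* if $\Theta(t)^*\Theta(t)\ge c^2$ for every $k$ and every unitary $t\in M_k(A)$, where $\Theta$ is applied entrywise.

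Using $t$ and $t^*$, we see that $\Theta(t)$ is then invertible, with $\|\Theta(t)^{-1}\|\le1/c$. Two remarks apply to maps into $B(K)$.

**(2.1)** If every member of a convex set is $c$-invertible, so is every member of its point-weak\* closure. Indeed, a convex subset of a Hilbert space has the same weak and norm closures.

**(2.2)** Let $\Theta_\lambda$, $0\le\lambda\le1$, be a line segment of $c$-invertible ucp maps, and $p\in A^{**}$ a projection. If $\|\Theta_0(p)\|<1/2$, then $\|\Theta_1(p)\|\le(1-c)/2$. Indeed, $c$-invertibility passes to $A^{**}$ by Kaplansky's theorem. Applied to $2p-1$, it shows that $\Theta_\lambda(p)$ has no spectrum in $(\frac{1-c}2,\frac{1+c}2)$.

A ucp map $\Theta$ from $A$ into an injective C\*-algebra $\mathcal A$ can be written as $\Theta(t)=e\sigma(t)e$, where $\sigma$ is a unital homomorphism into an injective C\*-algebra $\mathcal D$ and $e\mathcal De=\mathcal A$. For $\mathcal A=B(K)$, use a Stinespring dilation. In general, take the injective envelope of the adjointable operators on the Stinespring $\mathcal A$-module and use (i).

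**Proposition C.** *Suppose that this map $\Theta$ is $c$-invertible.*

(a) *There is a projection $f\in\sigma(A)'\cap\mathcal D$ with $\|e-f\|^2\le(1-c)/2$.*

(b) *Put $a=(efe)^{1/2}\in\mathcal A$, $w=fa^{-1}$ and $\pi=w^*\sigma(\cdot)w$. Then $a^2\ge(1+c)/2$, and $\pi:A\to\mathcal A$ is a unital homomorphism. It agrees with $\Theta$ on the multiplicative domain of $\Theta$, and $a\pi(t)a\le\Theta(t)$ for $t\ge0$.*

(c) *If $\mathcal A=B(K)$, the unitary equivalence class of $\pi$ depends only on $\Theta$. It is constant along line segments of $c$-invertible ucp maps.*

We call $\pi$ the *dominant representation* of $\Theta$.

*Proof.* For unitary $t\in M_k(A)$ we have $\|[e,\sigma(t)]\|^2\le1-c^2$. Put $s=2e-1$. The Russo–Dye theorem, (ii), and a conditional expectation onto $\mathcal D$ give a self-adjoint $h\in\sigma(A)'\cap\mathcal D$ with $(s-h)^2\le1-c^2$. Thus $h$ is invertible and

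$$sh+hs\ge c^2+h^2\ge2c|h|.$$

Let $f$ be the positive spectral projection of $h$. If $h_0$ is positive and invertible and $xh_0+h_0x\ge0$, then $x\ge0$. Hence $fsf\ge cf$ and $(1-f)s(1-f)\le-c(1-f)$, which is (a). (This is the $\sin2\theta$ estimate of [D-K].)

Part (b) follows because $w^*w=e$ and $ww^*=f$, while $\sigma$ maps the multiplicative domain into the commutant of $e$.

For (c), two projections of $\sigma(A)'$ at distance less than $1/\sqrt2$ from $e$ are at distance less than $1$ from each other, so they are equivalent. Every dilation contains the minimal one, so the choice of dilation is immaterial. A segment is dilated by $\sigma_0\oplus\sigma_1$, with $e$ varying norm-continuously. ∎

**Lemma D.** *Let $a(x),b(x)$ be norm-continuous operator functions on a connected space, with $\|(a(x)+wb(x))^{-1}\|\le C$ for all $x$ and all $|w|=1$. If, for one $x$, the inverse exists for all $|w|\le1$, then it exists and has norm at most $C$ for all $x$ and all $|w|\le1$.*

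*Proof.* The set of such $x$ is open. The bound holds on it by the maximum principle, so it is also closed. ∎

**Lemma E.** *Let $\mathcal N$ be a von Neumann algebra on $\mathcal H$ and $a\in B(\mathcal H)$ a contraction. Suppose that $\|e(1_n\otimes a)\xi\|\ge c\|\xi\|$ for all $n$, all projections $e\in M_n(\mathcal N')$ and all $\xi\in e\mathcal H^n$. Then $\operatorname{Re}y^*a\ge c^2/4$ for some contraction $y\in\mathcal N$.*

*Proof.* By the minimax theorem, it suffices to show that, for each unit vector $\xi\in\mathcal H^n$, the functional $y\mapsto\langle y\xi,a\xi\rangle$ on $\mathcal N$ has norm $\nu\ge c^2/4$. Its absolute value is supported under the support of $\omega_\xi$, so it is a vector functional. Thus

$$\langle y\xi,a\xi\rangle=\langle y\zeta,v\zeta\rangle,$$

where $\zeta\in\mathcal H^n$, $\|\zeta\|^2=\nu$, and $v\in\mathcal N$ is a partial isometry. Put $\xi'=\xi\oplus\zeta$, and let $e$ project onto $[\mathcal N\xi']$. Then

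$$|\langle y\xi',a\xi'\rangle|=|\langle y\zeta,(v+a)\zeta\rangle|\le2\sqrt\nu\,\|y\xi'\|.$$

Hence $c\le\|ea\xi'\|\le2\sqrt\nu$. ∎

The next approximations are of a familiar kind (compare [G-K], [S-Z], [Ma]).

**Lemma F.** (a) *If $P$ is a simple unital C\*-algebra and $\psi$ a state of $I(P)$, then $\psi(\cdot)1$ is a point-norm limit on $I(P)$ of finite sums $\sum m_j^*(\cdot)m_j$, with $m_j\in P$ and $\sum m_j^*m_j=1$.*

(b) *A conditional expectation $E$ of a von Neumann algebra $Q$ onto its center $Z$ is a point-weak\* limit of finite sums $\sum q_j^*(\cdot)q_j$, with $q_j\in Q$ and $\sum q_j^*q_j\le1$.*

*Proof.* (a) By convexity we may assume that $\psi$ is pure. Given $y_i\in\ker\psi$, choose $h$ as in (iii).

Some sum $\sum m_j^*(h-1+\varepsilon)m_j$ is positive and invertible. Otherwise, separation gives a state $\rho$ with $\rho(m^*hm)\le(1-\varepsilon)\rho(m^*m)$ for all $m\in P$. Compressing its GNS representation to $[P\xi_\rho]$ gives a ucp map that is a faithful representation on $P$ but decreases the norm of $h$, contrary to (i).

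The sum $\sum m_j^*m_j$ is then invertible. After normalizing, we obtain a map $\Psi$ of the required form with $\Psi(1-h)\le\varepsilon$. By the Schwarz inequality, $\|\Psi(y_i)\|\le\varepsilon+2\sqrt\varepsilon\|y_i\|$.

(b) Fix $y_1,\dots,y_r\in Q$ and a character $s$ of $Z$. For a pure state $\rho$ extending $s$, choose a projection $e$ as in (iii) for the elements $y_i-\rho(y_i)$. Its central support $z$ satisfies $s(z)=1$, and $z=\sum v_j^*v_j$ for partial isometries with $v_jv_j^*\le e$. Therefore

$$\Big\|\sum v_j^*y_iv_j-\rho(y_i)z\Big\|\le\varepsilon .$$

Convex combinations give such an approximation for the state $s\circ E$. Shrink $z$, keeping $s(z)=1$, so that each $E(y_i)z$ is nearly scalar. Finally, patch over a finite partition of the spectrum of $Z$ and truncate the sums. ∎

We can now give a criterion for an inclusion to be a tensor product.

**Theorem G.** *Let $T\subseteq B(H)$ be a von Neumann algebra, $P$ a subfactor that is simple as a C\*-algebra, and $Q=P'\cap T$. Let $P$ also act normally on $L_0$, with cyclic unit vector $\Omega$ and commutant $M_0$. Suppose that $\Theta:T\to B(L_0\otimes H)$ is ucp, that $\Theta(mq)=m\otimes q$ for $m\in P$ and $q\in Q$, and that:*

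1. *for every $n$ and every projection $e\in M_n(M_0)$, the compression of $1_n\otimes\Theta$ to $eL_0^n\otimes H$ is $c$-invertible;*
2. *$\|\Theta^{\rm sin}(1)\|<1/2$.*

*Then $mq\mapsto m\otimes q$ extends to an isomorphism of $T$ onto $P\bar\otimes Q$.*

*Proof.* **Step 1: the normal part.** Let $z\in T^{**}$ be as in (iv). Apply condition 1 to the unitaries $zt+w(1-z)$, where $t\in U(M_k(T))$ and $|w|=1$. The compressions of $\Theta^{\rm nor}(t)+w\Theta^{\rm sin}(1)$ have inverses bounded by $1/c$. For $t=1$, they are invertible on the closed disc by condition 2. Lemma D, at $w=0$, shows that $\Theta^{\rm nor}$ also satisfies condition 1.

Put $c_1=c^2/4$. By Lemma E, for each unitary $t\in M_k(T)$ there are contractions $y,y'\in M_k(P\bar\otimes B(H))$ with

$$\operatorname{Re}y^*\Theta^{\rm nor}(t)\ge c_1,\qquad \operatorname{Re}y'^*\Theta(t)\ge c_1.\tag{2.3}$$

The operator $b=\Theta^{\rm nor}(1)\ge1/2$ commutes with $P\bar\otimes Q$, and $\Theta^{\rm nor}(mq)=b(m\otimes q)$. Hence $mq\mapsto m\otimes q$ extends to a normal homomorphism $j$ of $P\vee Q$ onto $P\bar\otimes Q$. It is injective because the center of $P\vee Q$ lies in $Q$.

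**Step 2: an embedding.** Realize $I(P)=\Psi_0(B(L_0))$, and let $\mathcal A$ be the injective C\*-algebra that is the range of $\Psi_0\otimes\mathrm{id}$. Put $\Theta_1=(\Psi_0\otimes\mathrm{id})\Theta$. Since $\Psi_0\otimes\mathrm{id}$ is a $P\bar\otimes B(H)$-bimodule map, (2.3) shows that the segment from $\Theta$ to $\Theta_1$ is $c_1$-invertible. By (2.2), $\|\Theta_1^{\rm sin}(1)\|<1/2$.

The map $\Theta_1$ is also $c_1$-invertible for the product of $\mathcal A$. Proposition C gives $a$ and a homomorphism $\pi:T\to\mathcal A$ with $\pi(mq)=m\otimes q$.

A bounded decreasing net in $\mathcal A$ has an infimum, obtained by applying $\Psi_0\otimes\mathrm{id}$ to its strong limit. Let $p_\alpha\downarrow0$ be projections of $T$, and put $r=\inf\pi(p_\alpha)$. From $ara\le\Theta_1(p_\alpha)$ we get $ara\le\Theta_1^{\rm sin}(1)$, so $\|r\|<1$. If $r\ne0$, then $r/\|r\|$ is a larger lower bound for the projections $\pi(p_\alpha)$. Thus $r=0$.

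It follows that $\pi$ preserves monotone limits of projections. Its kernel is therefore generated by a central projection of $T$. This projection lies in $Q$, so $\pi$ is injective.

**Step 3: passing to limits.** For unit vectors $\xi,\xi'\in H$, call $V_{\xi'}^*\pi(t)V_\xi\in I(P)$ an *entry* of $\pi(t)$, where $V_\xi\zeta=\zeta\otimes\xi$. We claim:

**(2.4)** If a bounded net $t_\alpha$ converges weak\* to $t$, and an entry of $\pi(t_\alpha)$ converges in norm to $x$, then $x$ is the corresponding entry of $\pi(t)$.

The proof is a noncommutative Egorov argument. Assume that $t=0$ and $\|t_\alpha\|\le1$. After taking convex combinations, $t_\alpha\to0$ $\sigma$-strongly. Let $\chi$ be a normal state with support $p$. Select a sequence $t_n$ whose entries tend to $x$ and which satisfies $\chi(t_n^*t_n)\le4^{-n}$.

The sum $\sum2^npt_n^*t_np$ defines a positive operator affiliated with $pTp$. Its spectral projections $p_l\uparrow p$ for $[0,l]$ satisfy $\|t_np_l\|\to0$ for each $l$. The Schwarz inequality now gives

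$$\Psi_0(x^*x)\le V_\xi^*\pi(1-p_l)V_\xi .$$

Take the infimum over $l$, and then over the directed set of supports $p$. Step 2 gives $\Psi_0(x^*x)=0$, so $x=0$.

**Step 4: slices on the first factor.** Choose $\Psi_\alpha$ as in Lemma F(a) for $\psi=\omega_\Omega$. These maps also act on $T$ and on $B(L_0)$. Pass to a subnet converging point-weak\* on both, and let $\Phi$ be the limit on $T$. By (2.4),

$$\pi(\Phi(t))=1\otimes(\omega_\Omega\otimes\mathrm{id})\pi(t).$$

This commutes with $\pi(P)$. Hence $\Phi(t)\in Q$ and $\Phi(t)=(\omega_\Omega\otimes\mathrm{id})\pi(t)$. Replacing $t$ by $m_1^*tm_2$ shows that $\pi(T)\subseteq B(L_0)\bar\otimes Q$. On $P\vee Q$ we also have $\Phi=(\omega_\Omega\otimes\mathrm{id})j$, so $\pi=j$ there.

Define a $P$-bimodular ucp map $\Lambda$ on $B(L_0)$ by

$$\langle\Lambda(x)m_2\Omega,m_1\Omega\rangle=\lim\omega_\Omega(\Psi_\alpha(m_1^*xm_2)),$$

and put $b_0=(\omega_\Omega\otimes\mathrm{id})(b)$. By normality, $(\omega_\Omega\otimes\mathrm{id})\Theta^{\rm nor}(\Psi_\alpha(t))\to b_0\Phi(t)$. By $P$-bimodularity, therefore,

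$$(\Lambda\otimes\mathrm{id})\Theta^{\rm nor}(t)=(1\otimes b_0)\pi(t).\tag{2.5}$$

**Step 5: the commutant of $Q$.** Let $Z$ be the center of $Q$, and $t$ a unitary in $Q'\cap T$. Then $\pi(t)\in B(L_0)\bar\otimes Z$. By (2.3) and (2.5), $\operatorname{Re}y^*(1\otimes b_0)\pi(t)\ge c_1$.

Apply $\mathrm{id}\otimes\mathcal E$, where $\mathcal E$ is any conditional expectation of $B(H)$ onto $Z$. We obtain a contraction $t_0\in P\vee Z$ with $\operatorname{Re}j(t_0)^*\pi(t)\ge c_1$. Since $\pi$ is an order embedding, $\operatorname{Re}t_0^*t\ge c_1$. Thus

$$\|t-c_1t_0\|^2\le1-c_1^2 .$$

The Russo–Dye theorem and Riesz's lemma give $Q'\cap T=P\vee Z$.

**Step 6: slices on the second factor.** Let $t\in T$, and let $\rho$ be a normal state of $Q$. By the Radon–Nikodym theorem in $Z$, we have $\rho=\rho\circ E$ for a normal conditional expectation $E:Q\to Z$. Approximate $E$ by maps $\Lambda_\beta$ from Lemma F(b). After taking convex combinations, $\rho'\circ\Lambda_\beta\to\rho'\circ E$ in norm for every $\rho'\in Q_*$.

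The entries of $\pi(\Lambda_\beta(t))$ then converge in norm. By (2.4), a cluster point $t_1$ of $\Lambda_\beta(t)$ satisfies $\pi(t_1)=(\mathrm{id}\otimes E)\pi(t)$. So $t_1\in Q'\cap T=P\vee Z$, and

$$(\mathrm{id}\otimes\rho)\pi(t)=(\mathrm{id}\otimes\rho)\pi(t_1)\in P.$$

By the slice map theorem, $\pi(t)\in P\bar\otimes Q=\pi(P\vee Q)$. Hence $t\in P\vee Q$. ∎

## 3. The proof

Write $M=M_0\bar\otimes B(\ell^2(I))$, where $M_0$ is $\mathbb C$, a $\mathrm{II}_1$ factor, or a countably decomposable type III factor. Take $I$ to be a point when $M$ is of type $\mathrm{II}_1$. Let $M_0$ act standardly on $L_0$, with a cyclic and separating unit vector $\Omega$, chosen tracial in type II.

Let $M$ act on $L=L_0\otimes\ell^2(I)$, and identify $L_0$ with one summand $e_0L$. The commutant $P$ of $M$ is a simple C\*-algebra, and $\Omega$ is cyclic for $M$. Let $N$ act on $K$, and put

$$H=L\otimes K,\qquad \mathcal B=M\bar\otimes B(K),\qquad T=S',\qquad Q=S'\cap\mathcal B,\qquad c=\sqrt{1-\gamma^2}.$$

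Then $P\subseteq T$, $Q=P'\cap T$ and $N'\subseteq Q$.

Each projection $e\in M$ is within $\gamma/2$ of $S$. Hence, for unitary $t\in M_k(T)$,

$$\|et\xi\|\ge c\|\xi\|\qquad(\xi\in eH^k).\tag{3.1}$$

### 3.1. The commutant splits

The hypothesis concerns only $M$, and not matrices over $M$. Random phases compensate for this. For a normal $P$-module $L'$, let $\mathcal C_\eta(L')$ be the convex set of finite sums $\Psi=\sum x_i^*(\cdot)x_i:B(L)\to B(L')$, where the $x_i:L'\to L$ are $P$-module maps with

$$\Big\|\sum x_i^*x_i-1\Big\|\le\eta,\qquad\Big\|\sum x_ix_i^*\Big\|\le\eta .$$

**Lemma H.** *There are constants $c_\eta$, tending to $c$ as $\eta\to0$, such that $\Psi\otimes\mathrm{id}$ is $c_\eta$-invertible on $T$ for all small $\eta$ and every $\Psi$ in the point-weak\* closure of $\mathcal C_\eta(L')$.*

*Proof.* By (2.1), we may take $\Psi\in\mathcal C_\eta(L')$. Fix a unitary $t\in M_k(T)$ and a unit vector $\xi$, and put $\delta=\eta^{1/4}$. Let $x=\sum\varepsilon_ix_i$, with independent uniform phases $\varepsilon_i$. For a contraction $b$,

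$$\mathbb E\|x^*bx\xi-(\Psi\otimes\mathrm{id})(b)\xi\|^2=\sum_{i\ne j}\|x_i^*bx_j\xi\|^2\le2\eta .$$

Choose the phases so that the error is at most $2\delta^2$ for both $b=1$ and $b=t$. Then $\|(x^*x-1)\xi\|\le3\delta^2$.

Let $g$ be the spectral projection of $x^*x$ for $[1-\delta,1+\delta]$, and $v$ the polar part of $xg$. We have

$$\|(1-g)\xi\|\le3\delta,\qquad \|x(1-g)\xi\|^2\le18\delta^2,\qquad \|xg-v\|\le\delta.$$

Thus $gx^*tx\xi=v^*tv\xi+O(\delta)$. Since $vv^*\in M$, (3.1) gives $\|v^*tv\xi\|\ge c\|g\xi\|\ge c-3\delta$. ∎

**Proposition I.** *The map $mq\mapsto m\otimes q$ extends to an isomorphism $T\cong P\bar\otimes Q$. In particular, $S=Q'\cap\mathcal B$. If $M$ is not of type* I, *then $\Psi\otimes\mathrm{id}$ is $c$-invertible on $Q$ for every normal ucp map $\Psi:M\to M_r(\mathbb C)$.*

*Proof.* In type I, $P=\mathbb C$ and there is nothing to prove. Otherwise, we construct a ucp map $\Theta:T\to B(L_0\otimes L\otimes K)$ with $\Theta(mq)=m\otimes q$ and $\|\Theta^{\rm sin}(1)\|<1/2$ that has the following property.

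**(†)** Let $e\in M_n(M_0)$ be a projection. Let $L_1\subseteq L^d$ be spanned by orthonormal vectors $x_1\Omega,\dots,x_r\Omega$, where the $x_a$ are columns over $M$. Then the compression of $1_n\otimes1_d\otimes\Theta$ to $eL_0^n\otimes L_1\otimes K$ is $c$-invertible.

This suffices. Taking $d=1$ and letting $L_1$ increase, we can apply Theorem G. Restricting to $Q$ gives the last assertion, because compressions to such spaces $L_1$ approximate every normal ucp map $M\to M_r(\mathbb C)$ in cb-norm.

*Type* III. Fix a finite set $F\subseteq M$ and an integer $k$. Approximate $\omega_\Omega$ on $F$, within $1/k$, by a convex combination $\sum\lambda_l\rho_l$ of pure states. Choose nonzero projections $e_l$ with $\|e_l(x-\rho_l(x))e_l\|<1/k$ for $x\in F$.

Since $e_0$ is countably decomposable, there are $P$-module isometries $v_{l1},\dots,v_{lk}:L_0\to e_lL$ with orthogonal ranges. The map

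$$\Gamma_{F,k}=\sum_{l,i}\frac{\lambda_l}{k}\,v_{li}^*(\cdot)v_{li}$$

belongs to $\mathcal C_{1/k}(L_0)$, and these maps converge to $\omega_\Omega(\cdot)1$ pointwise in norm on $M$. Let $\Gamma$ be a point-weak\* cluster point. Compressing its Stinespring representation gives a ucp map $\Theta_0:B(L)\to B(L_0\otimes L)$ with

$$\langle\Theta_0(y)(\xi\otimes x\Omega),\xi'\otimes x'\Omega\rangle=\langle\Gamma(x'^*yx)\xi,\xi'\rangle\qquad(x,x'\in M).$$

Let $\Theta$ be the restriction of $\Theta_0\otimes\mathrm{id}$ to $T$. Then $\Theta(mq)=m\otimes q$.

The compression in (†) comes from the map $y\mapsto e(1_n\otimes[\Gamma(x_a^*yx_b)]_{a,b})e$. Replacing $\Gamma$ by $\Gamma_{F,k}$ gives a member of $\mathcal C_\eta(eL_0^n\otimes L_1)$ for all large $(F,k)$. Lemma H proves (†).

After normalization, $\mathcal C_\eta(L_0\otimes L_1)$ also contains a unital map, which is normal. Apply (2.2) to the segment from this map to the compression of $\Theta$. Every such compression of $\Theta^{\rm sin}(1)$ has norm at most $(1-c_\eta)/2$, so $\|\Theta^{\rm sin}(1)\|<1/2$.

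*Type* II. We first find a normal conditional expectation onto $P\vee Q$. For $u\in U(M_0)$, let $u'\in U(P)$ satisfy $u\Omega=u'\Omega$.

For $\alpha\in H$, let $\alpha^\natural$ represent $\omega_\alpha|_T$ in the positive cone of $L^2(T)$. For unitary $s\in S$, the Powers–Størmer inequality gives $\|\alpha^\natural-\beta^\natural\|^2\le\|\alpha-s\beta\|\,\|\alpha+s\beta\|$. Expanding this and using convexity, we obtain

$$|\langle\alpha,s\beta\rangle|^2\le\|s\|^2(\|\alpha\|^2+\|\beta\|^2)\langle\alpha^\natural,\beta^\natural\rangle\qquad(s\in S).\tag{3.2}$$

Let $z\in Q$ be the supremum of the supports of the normal states of $T$ invariant under $\operatorname{Ad}U(P)$. Suppose that $\xi\in(1-z)H$ is a unit vector. Approximate it within $(1-\gamma)/4$ by a finite sum $\sum m_i\alpha_i$, where $m_i\in P$ and $\alpha_i\in\Omega\otimes\ell^2(I)\otimes K$. Put $\beta_i=m_i^*\xi\in(1-z)H$.

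For $u\in U(M_0)$, choose $s\in S$ with $\|s-u\|\le\gamma$. Since $\operatorname{Re}\langle u\xi,s\xi\rangle\ge1-\gamma$,

$$\operatorname{Re}\sum_i\langle u'\alpha_i,s\beta_i\rangle\ge(1-\gamma)/2 .$$

By (3.2), the sum $\sum_i\langle u'Ju'J\alpha_i^\natural,\beta_i^\natural\rangle$ has a positive lower bound independent of $u$. By the mean ergodic theorem, some $\beta_i^\natural$ has a nonzero projection onto the invariant vectors. This gives an invariant normal state supported under $1-z$, a contradiction. Thus $z=1$.

Summing invariant states with orthogonal supports, we get a faithful normal semifinite weight $\chi$ that is semifinite on $Q$ and has $P$ in its centralizer. Takesaki's theorem gives $\chi$-preserving normal conditional expectations $E_Q:T\to Q$ and $\Theta:T\to P\vee Q$. As $E_Q|_P$ is the trace $\tau$, we may identify $P\vee Q$ with $P\bar\otimes Q\subseteq B(L_0\otimes H)$. Then $E_Q=(\tau\otimes\mathrm{id})\Theta$.

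It remains to prove (†). The range of $\Theta$ commutes with $M_0\otimes1$, so we may take $n=1$ and $e=1$. Choose a unital copy of $M_k(\mathbb C)$ in $M_0$, with matrix units $e_{jl}$, and put

$$D_k(y)=\frac1k\sum_{j,l}e_{lj}\,y\,e_{jl}.$$

Let $\mathcal G_k$ consist of the compositions of $D_k$ with convex combinations of conjugations by unitaries of $M_k(\mathbb C)'\cap M_0$. Each $\Gamma\in\mathcal G_k$ is a convex combination $\sum\lambda_iu_i^*(\cdot)u_i$, with $u_i\in U(M_0)$. Put $\Gamma'=\sum\lambda_iu_i'^*(\cdot)u_i'$ on $T$. For $t\in T$, $m_1,m_2\in P$ and $\xi,\xi'\in K$,

$$\langle\Gamma(e_0x_a^*tx_be_0)(m_2\Omega\otimes\xi),m_1\Omega\otimes\xi'\rangle=\langle\Gamma'(m_1^*tm_2)(x_b\Omega\otimes\xi),x_a\Omega\otimes\xi'\rangle .$$

Dixmier's theorem provides $\Gamma\in\mathcal G_k$ with $[\Gamma(e_0x_a^*x_be_0)]_{a,b}$ within $\eta$ of the identity. This estimate survives further averaging. By the mean ergodic theorem in $L^2(T,\chi)$, further averaging can make $\Gamma'$ tend to $E_Q$. The displayed identity then shows that $[\Gamma(e_0x_a^*tx_be_0)]_{a,b}$ tends weakly to the compression of $\Theta(t)$ in (†).

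For large $k$, the compressions of these maps to each $e_{ll}L_0\otimes L_1$ belong to $\mathcal C_\eta$, because the second norm in its definition is $O(1/k)$. Since $\Theta(t)$ commutes with the $e_{ll}$, Lemma H proves (†). ∎

In view of Proposition I, the splitting reduces to the following statement.

**(3.3)** There is a representation $\pi$ of $Q$ on $K$, equal to the identity on $N'$, such that $H$ and $L\otimes K_\pi$ are unitarily equivalent as modules over $P$ and $Q$.

Indeed, an implementing unitary $u:L\otimes K_\pi\to H$ commutes with $P$ and $N'$, so it lies in $M\bar\otimes N$. Moreover,

$$S=Q'\cap\mathcal B=u(M\bar\otimes\pi(Q)')u^*,\qquad\pi(Q)'\subseteq N.$$

We write $A=C^*(P,Q)$ from now on.

### 3.2. The case $\gamma<1/\sqrt2$

By Dixmier's theorem, there is a point-weak\* limit $\Gamma$ on $B(L)$ of convex combinations $\sum\lambda_iu_i^*(\cdot)u_i$, with $u_i\in U(M)$, such that $\Gamma(M)\subseteq\mathbb C1$. Thus $(\Gamma\otimes\mathrm{id})(mq)=m\otimes E(q)$, where $E:Q\to B(K)$ is ucp and fixes $N'$.

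For unitary $t\in M_k(T)$, put $t_i=u_i^*tu_i$. Then

$$1-\Big|\sum\lambda_it_i\Big|^2=\frac12\sum\lambda_i\lambda_j|t_i-t_j|^2\le2\gamma^2.$$

By (2.1), $E$ is $\sqrt{1-2\gamma^2}$-invertible. Let $(\sigma_0,W_0)$ be its minimal Stinespring dilation. Proposition C gives a representation $\pi$ fixing $N'$, and an isometry $W_1$ with

$$W_1^*\sigma_0(q)=\pi(q)W_1^*,\qquad a:=W_1^*W_0\ge1/\sqrt2 .$$

Choose $s_i\in S$ with $\|s_i-u_i\|\le\gamma$. The column $(\sqrt{\lambda_i}s_i)_i$ intertwines $A$ with its amplification, and it is within $\gamma$ of the column $(\sqrt{\lambda_i}u_i)_i$. Pass to an ultraproduct, and compress to the minimal dilation of $(\Gamma\otimes\mathrm{id})|_A$. We obtain an operator $R$ with

$$R\,mq=(m\otimes\sigma_0(q))R,\qquad\|R-1\otimes W_0\|\le\gamma .$$

Put $b=(1\otimes W_1^*)R$, and write $a$ for $1\otimes a$. Then $b\,mq=(m\otimes\pi(q))b$, and $d=b-a$ has norm at most $\gamma$. Hence $b$ is invertible, and its unitary polar part $w$ proves (3.3). Finally,

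$$a(w-1)+(w-1)|b|=d-d^*w,$$

so that

$$w-1=\int_0^\infty e^{-\lambda a}(d-d^*w)e^{-\lambda|b|}\,d\lambda .$$

This gives $\|w-1\|\le2\sqrt2\,\gamma$, and we take $u=w^*$.

For $\gamma\ge1/\sqrt2$, every unitary satisfies the required estimate. Only the existence of $u$ remains to be proved.

### 3.3. Infinite factors

Put $\kappa=\max(\aleph_0,|I|)$. All modules below are normal. We record two facts that hold for every $M$.

**(3.4)** A $T$-module with $\kappa$-infinite commutant has the form $L\otimes K_2$, where $K_2$ is a $Q$-module with $\kappa$-infinite commutant.

Indeed, it is a sum of modules $[T\xi]\otimes\ell^2(\kappa)$. Since $T$ and $Q$ have the same center, (v) identifies each of these with $L\otimes[Q\xi]\otimes\ell^2(\kappa)$.

**(3.5)** If $L\otimes K_1\cong L\otimes K_2$ over $P\bar\otimes N'$, then $K_1\otimes\ell^2(\kappa)\cong K_2\otimes\ell^2(\kappa)$ over $N'$.

To see this, decompose $K_1$ and $K_2$ into cyclic modules. Join a summand of $K_1$ to a summand of $K_2$ when the given unitary has a nonzero component between their tensor products with $L$. Each vertex has at most $\kappa$ neighbors, so each connected component has at most $\kappa$ vertices. Apply (v) on each component.

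From now on, $E=\omega_\Omega\otimes\mathrm{id}:Q\to B(K)$. This map is $c$-invertible by Proposition I, or by (3.1) in type I. Its dominant representation $\pi$ is normal and fixes $N'$.

Assume in this subsection that $M$ is infinite, and that $I$ is countable if $M$ is of type I.

*The representation $\pi$ is faithful.* Suppose that $\pi(p)=0$ for a projection $p\in Q$. Then $E(1-p)\ge a^2$ by Proposition C, so $\|E(p)\|<1/2$.

If $M$ is not of type I, apply Proposition I and (2.2) to the segment from $\omega_\Omega(\cdot)1_r$ to any normal ucp map $M\to M_r(\mathbb C)$. All compressions of $p$ by finite-rank projections of $B(L)$ have norm less than $1/2$. Thus $p=0$.

If $M$ is of type I, then (3.1) and connectedness give $\|pep\|=\|epe\|<1/2$ for all rank-one projections $e\in M$. Take orthogonal rank-one projections $e_1,\dots,e_n$ with sum $e$, and consider

$$p\Big(1-e+\sum w_je_j\Big)p\quad\text{on }pH.$$

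Since $\|[p,u]\|\le\gamma$ for unitary $u\in M$, this operator has inverse bounded by $1/c$ on the torus. Apply Lemma D in one variable after another, with the other variables equal to $1$ at the base point. The bound extends to the polydisc. At the origin it gives $p(1-e)p\ge cp$. Letting $e\uparrow1$, we get $p=0$.

*The algebra $S$ is $\kappa$-infinite.* Suppose that $Sz$ is a finite direct summand. Given an isometry $v\in M$, choose $s\in S$ with $\|s-v\|\le\gamma$. Then $sz$ is invertible in $Sz$, and $\|v^*s-1\|\le\gamma$. Hence $\|v^*\xi\|\ge(1-\gamma)\|\xi\|/2$ for $\xi\in zH$. Using a sequence of isometries with orthogonal ranges, we get $z=0$. This settles the case $\kappa=\aleph_0$.

If $I$ is uncountable, take isometries $v_1,\dots,v_n\in M$ with orthogonal ranges, for $n$ large, and put $D=\frac1n\sum v_j^*(\cdot)v_j$. With $\Gamma$ as in §3.2, the segment from $D$ to $\Gamma D$ lies in the closure of $\mathcal C_{1/n}(L)$. On $A$, the second map is $mq\mapsto m\otimes(\varphi\otimes\mathrm{id})(q)$ for some state $\varphi$ of $M$.

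The segment from $\varphi\otimes\mathrm{id}$ to $E$ is $c$-invertible, by Proposition I and (2.1). By Proposition C(c), the dominant representation of $(D\otimes\mathrm{id})|_A$ is therefore $L\otimes K_\pi$. It is a submodule of $H^n$, it is faithful, and its commutant is $\kappa$-infinite. So $S\cong M_n(S)$ is $\kappa$-infinite by (v).

*Conclusion.* Choose a central projection $y_0\in N$ with $Ny_0$ $\kappa$-small and $N(1-y_0)$ $\kappa$-infinite. Let $z$ be the central support of $y_0$ in $Q$. The commutants of $T$ on $zH$ and on $L\otimes\pi(z)K$ are $\kappa$-infinite. They embed normally in $M\bar\otimes Ny_0$, so they are also $\kappa$-small. The two modules are therefore equivalent.

By (3.4), $(1-z)H\cong L\otimes K_2$. Thus $H\cong L\otimes K_1$, where $K_1=\pi(z)K\oplus K_2$.

Let $y$ be the central support of the $N'$-module $K_2$. Then $1-z\le y\le1-y_0$, so $(1-y)K_1=(1-y)K$. The $N'$-modules $yK_1$ and $yK$ have $\kappa$-infinite commutants, and are equivalent by (3.5). Hence $K_1\cong K$ over $N'$, which proves (3.3).

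### 3.4. Finite factors

Here a winding number supplies the required dimensions. Let $\Lambda$ be a ucp map from $\mathcal B$ into a von Neumann algebra with a tracial state $\chi$, and suppose that $\Lambda|_S$ is a homomorphism. Write $h^+$ for the spectral projection of $h$ for $(1/2,\infty)$. If $e$ is a rank-one projection in a unital copy of $M_n(\mathbb C)$ in $M$, then

$$\chi(\Lambda(e)^+)=1/n.\tag{3.6}$$

To prove this, let $u\in M$ be unitary, and choose $s\in S$ with $\|s-u\|\le\gamma$. Both $\Lambda(s)^*\Lambda(u)$ and $\Lambda(u)\Lambda(s)^*$ are within $\gamma$ of $1$, so $\Lambda(u)$ is invertible. The form $(2\pi i)^{-1}\chi(\Lambda(u)^{-1}d\Lambda(u))$ on $U(n)$ is closed. Its integral along the loop $w\mapsto1-e+we$ is $\chi(\Lambda(e)^+)$. Its integral along $w\mapsto w1$ is $1$, and this loop is homotopic to $n$ times the first.

*Type* $\mathrm I_n$. If $S$ has a summand of finite type $\mathrm I_k$, extend a representation $S\to M_k(\mathbb C)$ to a ucp map on $\mathcal B$. Then (3.6) shows that $n$ divides $k$. Thus $S$ contains a unital copy of $M_n(\mathbb C)$. This copy is unitarily conjugate to $M$ in $M\bar\otimes N$, and a subalgebra containing $M_n(\mathbb C)\otimes1$ splits.

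*Type* $\mathrm{II}_1$. We first show, on each central summand of $T$, that $H\cong L\otimes K_1$ for some $Q$-module $K_1$. Where $S$ is properly infinite, this is (3.4). Where $S$ is finite, $Q$ is semifinite.

If $Q$ is of type II there, embed the module in $L\otimes K_0$ for a large $Q$-module $K_0$, whose commutant $\mathcal N$ is of type II. The module corresponds to a finite projection of $M\bar\otimes\mathcal N$. By center-valued dimension, this projection is equivalent to some $1\otimes f$, and we take $K_1=fK_0$.

There remains a central projection $z$ with $Sz$ finite and $Qz$ of type I. Choose an abelian projection $p\in Q$ with central support $z$. Compressing by $p$ and averaging over $U(pQp)$ gives a ucp map

$$\Lambda:\mathcal B\to(pQp)'\cap p\mathcal Bp=Sp\cong Sz,\qquad\Lambda(s)=sp\quad(s\in S).$$

Fix a normal tracial state $\chi$ of $Sp$, and let $\operatorname{Tr}$ be its unnormalized extension to matrices.

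Consider $D_n$ and $\mathcal G_n$ from the proof of Proposition I. Each member of the closure of $\mathcal G_n$ has range commuting with the $e_{ll}$, and its compressions lie in the closure of $\mathcal C_{1/n}(e_{ll}L)$. So all these maps are $c/2$-invertible on $T$ when $n$ is large. By Dixmier's theorem, one of them equals $\mathrm{id}\otimes E$ on $A$.

In the dilation of $D_n$ on $H^{n^2}$, the projection $e$ is the direct sum of $n$ copies of $\frac1n[e_{ij}]_{i,j}$. Proposition C gives a projection $f_n\in M_{n^2}(S)$ with

$$f_nH^{n^2}\cong L\otimes K_\pi,\qquad\operatorname{Re}(2f_n-1)(2e-1)\ge c/2 .$$

Apply $\Lambda$ to the inequality. The segment from $\Lambda(2e-1)$ to $\Lambda(2f_n-1)$ consists of invertible self-adjoint operators. With $C=\frac1n[\Lambda(e_{ij})]$, it follows that

$$\operatorname{Tr}(f_np)=n\operatorname{Tr}(C^+).$$

Also, $C$ has no spectrum at distance less than $c/4$ from $1/2$. By (3.1) and the same argument, the image under $\Lambda$ of any projection of $M$ has this gap.

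Let $A_i$ be the rows of $C^{1/2}$, and put $A_\varepsilon=\sum\varepsilon_iA_i$, with independent uniform phases. Then $A_\varepsilon A_\varepsilon^*$ is the image under $\Lambda$ of a rank-one projection of $M_n(\mathbb C)$. So $C_\varepsilon=A_\varepsilon^*A_\varepsilon$ has the same gap, and $\operatorname{Tr}(C_\varepsilon^+)=1/n$ by (3.6). Since $\sum A_iA_i^*=1/n$,

$$\mathbb E\|C_\varepsilon-C\|_2^2=\sum_{i\ne j}\chi(A_iA_i^*A_jA_j^*)\le n^{-2}.$$

Lipschitz functional calculus is Lipschitz for $\|\cdot\|_2$. For some choice of phases, therefore,

$$|\operatorname{Tr}(C^+)-1/n|\le\|C^+-C_\varepsilon^+\|_2^2\le\frac4{c^2n^2}.$$

Thus $\operatorname{Tr}(f_np)\to1$. For large $n$, the projections $f_n$ define equivalent modules, so $\operatorname{Tr}(f_np)=1$. This holds for every $\chi$. Hence $f_nz\sim z$, and $zH\cong L\otimes\pi(z)K$.

We now have $H\cong L\otimes K_1$. Let $\mathcal N$ be the commutant of $N'$ on $K_1\oplus K$, and let $g_1,g_2\in\mathcal N$ be the two coordinate projections. Then $1\otimes g_1\sim1\otimes g_2$ in $M\bar\otimes\mathcal N$. Since $M$ is finite, $g_1$ and $g_2$ are finite on the same central summands, and there the center-valued trace gives $g_1\sim g_2$. On the complement they are properly infinite, and (3.5) gives $g_1\sim g_2$. So $K_1\cong K$ over $N'$. This proves (3.3), and with it Theorem A. ∎

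We close with a consequence for maximal injective subalgebras, the setting in which splitting was first applied.

**Corollary J.** *Let $R$ be an injective factor with separable predual and $N$ a von Neumann algebra. A maximal injective subalgebra $S$ of $R\bar\otimes N$ either satisfies $\gamma(R,S)=1$, or is unitarily conjugate to $R\bar\otimes B$ for a maximal injective subalgebra $B$ of $N$.*

*Proof.* If $\gamma(R,S)<1$, Theorem A conjugates $S$ to some $R\bar\otimes B$. For a subalgebra $B_1$ of $N$, the algebra $R\bar\otimes B_1$ is injective exactly when $B_1$ is. Hence $B$ is maximal injective. ∎
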